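\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hindman's theorem]{A short proof of $\Pi^0_3$ unsolvability for Hindman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without a priority argument, of Liao's theorem that some recursive coloring has no $\Pi^0_3$ solution for Hindman's theorem. We attach rational weights to the gaps in the binary expansion of a number, and color the number by the half of $\mathbb{R}/\mathbb{Z}$ in which the total weight lies. Small changes give the theorem with two colors, and Liao's result on sums of at most three numbers.
\end{abstract}

\maketitle

\section{Introduction}

In reverse mathematics, the strength of a partition theorem is closely tied to the complexity of its solutions. The model is Jockusch's analysis of Ramsey's theorem \cite{jockusch}: for $n\geq2$, every recursive finite coloring of $n$-element sets has an infinite $\Pi^0_n$ homogeneous set, and some have no infinite $\Sigma^0_n$ one. For the following theorem the known bounds are far apart. We write $FS(A)$ for the set of nonempty finite sums of distinct elements of $A$, and $FS^{\leq k}(A)$ for those sums with at most $k$ terms.

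\begin{theorem}[Hindman \cite{hindman}]
If $c$ colors the positive integers with finitely many colors, then $c$ is constant on $FS(A)$ for some infinite set $A$.
\end{theorem}

Such an infinite set is a \emph{solution} to $c$. The first bounds on solutions date from 1987.

\begin{theorem}[Blass, Hirst and Simpson \cite{bhs}]
Every recursive coloring has a solution recursive in $\emptyset^{(\omega+1)}$. There is a recursive coloring all of whose solutions compute $\emptyset'$, and there is one with no $\Delta^0_2$ solution.
\end{theorem}

Towsner \cite{towsner} strengthened $\Delta^0_2$ to $\Sigma^0_2$. In the other direction, Liu and Patey \cite{liupatey} recently showed that an arithmetic coloring has a solution that does not compute a given non-arithmetic set. Our subject is the following lower bound.

\begin{theorem}[Liao \cite{liao}]\label{thm:main}
Some recursive coloring with finitely many colors has no $\Pi^0_3$ solution.
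\end{theorem}

Liao's proof has two layers. A priority argument, which converges as a triple limit, assigns a number $n$ to each infinite $\Pi^0_3$ set. A counter modulo $2^n$ is built for that set, and its values determine the requests that the final coloring must meet. Both the counters and the coloring come from a lemma on trees.

We use a single counter, read modulo $1$, and this counter is itself the coloring. The $i$th requirement asks only that certain increments stay at distance at least $2^{-i-2}$ from the integers. All requirements can be met at the same time, so no priorities are needed. Small increments suffice because they accumulate. The priority argument, the triple limits, the second layer and the trees all disappear.

Several ingredients are borrowed. Coloring a number through the gaps of its binary expansion goes back to \cite{bhs}; see also the simple colorings of \cite{liupatey}. Comparing the colors of $w$ and $x+w$, with the lowest and highest digits of $w$ serving as approximation parameters, appears in \cite{towsner} and \cite{liao}. From \cite{liao} we also take weak apartness and the idea of advancing a counter by adding successive elements of a solution. Lemmas \ref{lem:f}, \ref{lem:F} and \ref{lem:apart} are versions of Lemmas 3.3, 2.4 and 4.1 there, and we prove them in full. Coloring by position on a circle is a familiar device in Ramsey theory. Our contribution is the simultaneous diagonalization \eqref{eq:req} and its use in Lemma \ref{lem:key}. Comparisons with \cite{liao}, and its numbering, refer to the arXiv version.

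Section 2 treats sets with weak apartness, and Section 3 removes this hypothesis, which completes the proof of Theorem \ref{thm:main}. Section 4 contains two variations that are not needed for it.

\section{Proof of $\Pi^0_3$ unsolvability with weak apartness}

Colorings and solutions live on the positive integers. (If $0$ is admitted, color it arbitrarily and delete it from any solution.) For real $t$, let $\|t\|$ be the distance from $t$ to the nearest integer.

\begin{definition}
For $x=2^{n_0}+\dots+2^{n_k}$ with $n_0<\dots<n_k$, put $\lambda(x)=n_0$ and $\mu(x)=n_k$. Let $B^a=\{x:\mu(x)=a\}$, and write $x\ll y$ if $\mu(x)<\lambda(y)$. A set has \emph{apartness} if $x\ll y$ whenever $x<y$ belong to it. It has \emph{weak apartness} if, on this set, $\mu$ is one-to-one and $\lambda$ is at most two-to-one.
\end{definition}

An infinite set on which $\lambda$ is finite-to-one has an infinite subset with apartness, which can be chosen greedily.

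\subsection*{Preparation}

We use three classical facts. By Post's theorem, the $\Sigma^0_3$ sets are those r.e.\ in $\emptyset''$. By the limit lemma, a function recursive in $\emptyset''$ is the pointwise limit of a sequence of functions uniformly recursive in $\emptyset'$ (see \cite{soare} for both). By Ramsey's theorem \cite{ramsey}, a finite coloring of the triples from an infinite set is constant on the triples from some infinite subset.

\begin{lemma}\label{lem:f}
If $A$ is $\Pi^0_3$ and $\mu$ is one-to-one on $A$, then there is a total function $f\leq_T\emptyset''$ with $f(\mu(x))=x$ for all $x\in A$.
\end{lemma}

\begin{proof}
Given $a$, use $\emptyset''$ to list the elements of $B^a\setminus A$ one at a time, and stop when exactly one element of $B^a$ is unlisted. This happens because $|A\cap B^a|\leq1$. Let $f(a)$ be that element. No member of $A$ is ever listed.
\end{proof}

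\begin{lemma}\label{lem:F}
There is a total recursive function $F_i(a,b,s)$ of four variables, with positive values, such that every total $f\leq_T\emptyset''$ with positive values has an \emph{index} $i$ satisfying
\[
\lim_b\lim_sF_i(a,b,s)=f(a)\quad\text{for all }a.
\]
\end{lemma}

\begin{proof}
Run the $i$th oracle machine on input $(a,b)$ for $s$ steps, using as oracle the part of $\emptyset'$ enumerated by stage $s$. Let $F_i(a,b,s)$ be the output if there is a positive one, and $1$ otherwise. By the limit lemma, $f(a)=\lim_b\Phi_i^{\emptyset'}(a,b)$ for some $i$ such that $\Phi_i^{\emptyset'}$ is total and positive. For this $i$ we have $\lim_sF_i(a,b,s)=\Phi_i^{\emptyset'}(a,b)$.
\end{proof}

\subsection*{Strategy}

We shall choose rational \emph{weights} $P(a,b,s)$. For $x=2^{n_0}+\dots+2^{n_k}$ with $n_0<\dots<n_k$, put
\[
K_s(x)=\sum_{j<k}P(n_j,n_{j+1},s),\qquad K(x)=K_{\mu(x)}(x).
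\]
The coloring is
\begin{equation}\label{eq:c}
c(x)=\begin{cases}
0&\text{if the fractional part of $K(x)$ lies in $[0,\frac12)$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
If $x\ll w$, then the gaps of $x+w$ are those of $x$, those of $w$, and the gap from $\mu(x)$ to $\lambda(w)$. Also $\mu(x+w)=\mu(w)$. Hence
\begin{equation}\label{eq:step}
K(x+w)=K(w)+D(x,\lambda(w),\mu(w))\qquad(x\ll w),
\end{equation}
where
\[
D(x,b,s)=K_s(x)+P(\mu(x),b,s).
\]
We shall keep the increment $D$ away from the integers whenever $x$ is one of the guesses of Lemma \ref{lem:F}. Adding elements of a solution one by one will then push $K$ out of any half of the circle.

\subsection*{Construction}

Define $P(a,b,s)$ by recursion on $a$. For $x\in B^a$, the sum $K_s(x)$ involves only weights whose first argument is less than $a$, so it is already defined. Let $P(a,b,s)$ be the first rational, in a fixed effective list, for which
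\begin{equation}\label{eq:req}
\|D(x,b,s)\|\geq2^{-i-2}\quad\text{whenever $i\leq a$ and $x=F_i(a,b,s)\in B^a$.}
\end{equation}
Such a rational exists. Each $i\leq a$ forbids at most one open arc of $\mathbb{R}/\mathbb{Z}$, of length $2^{-i-1}$, and these finitely many arcs have total length less than $1$. Their complement therefore contains an interval. Condition \eqref{eq:req} is decidable, so $P$ and $c$ are recursive.

\subsection*{Verification}

\begin{lemma}\label{lem:key}
Let $f\leq_T\emptyset''$ be total with positive values, and let $Y$ be an infinite set with apartness such that $f(\mu(x))=x$ for all $x\in Y$. Then $c$ is not constant on $FS(Y)$.
\end{lemma}

\begin{proof}
Let $i$ be an index of $f$, and put $\varepsilon=2^{-i-2}$. For $x\ll y\ll z$ in $Y$, let $d(x,y,z)$ be the number in $[-\frac12,\frac12)$ congruent to $D(x,\lambda(y),\mu(z))$ modulo $1$. By Ramsey's theorem there is an infinite $H\subseteq Y$ such that one of
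\[
d\geq\varepsilon,\qquad d\leq-\varepsilon,\qquad |d|<\varepsilon
\]
holds for all triples from $H$. It is not the third. Indeed, take $x\in H$ with $\mu(x)\geq i$. Choosing first $y\in H$ and then $z\in H$ large enough gives $F_i(\mu(x),\lambda(y),\mu(z))=f(\mu(x))=x$, so $|d(x,y,z)|\geq\varepsilon$ by \eqref{eq:req}.

Let $N=2^{i+1}$ and take $x_0\ll\dots\ll x_N\ll z$ in $H$. For $j\leq N$, put
\[
w_j=x_j+\dots+x_N+z,
\]
and let $t_j$ be the fractional part of $K(w_j)$. By \eqref{eq:step},
\[
t_j-t_{j+1}\equiv d(x_j,x_{j+1},z)\pmod 1\qquad(j<N).
\]
Suppose that all the $w_j$ have the same color. Then any two of the $t_j$ differ by less than $\frac12$, so these congruences are equalities. Their right sides are all at least $\varepsilon$ or all at most $-\varepsilon$. Summing gives $|t_0-t_N|\geq N\varepsilon=\frac12$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:weak}
The recursive $2$-coloring $c$ has no $\Pi^0_3$ solution with weak apartness.
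\end{theorem}

\begin{proof}
Given an infinite $\Pi^0_3$ set $A$ with weak apartness, take $f$ from Lemma \ref{lem:f}, and apply Lemma \ref{lem:key} to any infinite $Y\subseteq A$ with apartness.
\end{proof}

\section{Unsolvability without apartness}

\begin{lemma}\label{lem:apart}
Let $c_0(x)=(\mu(x)\bmod2,\ \lambda(x)\bmod2)$. If $c_0$ is constant on $FS^{\leq2}(A)$, then $A$ has weak apartness.
\end{lemma}

\begin{proof}
Two numbers with $\mu=a$ have a sum with $\mu=a+1$. Among three numbers with $\lambda=l$, two are congruent modulo $2^{l+2}$, and their sum has $\lambda=l+1$. Neither situation can occur in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the recursive $8$-coloring $x\mapsto(c_0(x),c(x))$. Any solution has weak apartness by Lemma \ref{lem:apart}, so it is not $\Pi^0_3$ by Theorem \ref{thm:weak}.
\end{proof}

\section{Two variations}

In this section we keep the definitions of $K$, $D$ and $c$ and change only the weights. By \eqref{eq:c} and \eqref{eq:step},
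\begin{equation}\label{eq:flip}
c(x+w)\neq c(w)\quad\text{if $x\ll w$ and $D(x,\lambda(w),\mu(w))=\tfrac12$.}
\end{equation}
When $P(a,b,s)$ is being defined, we can arrange $D(x,b,s)=\frac12$ for any one $x\in B^a$ by setting $P(a,b,s)=\frac12-K_s(x)$.

\subsection*{Two colors}

The next statement is asked for in Question 3 of \cite{liao}. It is also the form in which \cite{liupatey} quotes Liao's theorem, so we claim no priority for it.

\begin{theorem}
Some recursive $2$-coloring has no $\Pi^0_3$ solution.
\end{theorem}

\begin{proof}
Let $\rho(n)=1+\lambda(n+1)$. For each $x\geq1$, any $2^x$ consecutive natural numbers include an $n$ with $\rho(n)=x$. Make one exception in the construction of Section 2: if $\rho(b+s)\in B^a$, choose $P(a,b,s)$ so that $D(\rho(b+s),b,s)=\frac12$.

Lemma \ref{lem:key} remains true. Its proof used \eqref{eq:req} only to exclude the third alternative. For that step, take two elements of $H$ with $\mu\geq i$, and then $y$ and $z$ large enough for both. Only one value of $a$ is exceptional for $(b,s)=(\lambda(y),\mu(z))$, so \eqref{eq:req} applies to at least one of the two elements.

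Suppose that $A$ is a $\Pi^0_3$ solution, and fix $x\in A$. By \eqref{eq:flip}, $\rho$ does not take the value $x$ on
\[
L=\{\lambda(w)+\mu(w):w\in FS(A\setminus\{x\}),\ x\ll w\}.
\]
So $L$ does not contain $2^x$ consecutive numbers. We reach a contradiction in each of three cases.

\emph{Case 1: $\lambda$ takes some value $l$ infinitely often on $A$.} For each $b\geq l$, every cofinite subset of $A$ has a finite sum with $\lambda=b$. This follows by induction: among three such sums with disjoint sets of terms, two add up to a number with $\lambda=b+1$, as in Lemma \ref{lem:apart}. For $2^x$ consecutive values $b>\max(l,\mu(x))$, choose $u_b\in FS(A\setminus\{x\})$ with $\lambda(u_b)=b$. Then choose a sum $z$ of elements of $A\setminus\{x\}$ not used so far, with $u_b\ll z$ for all these $b$. The sums $u_b+z$ put the consecutive numbers $b+\mu(z)$ into $L$.

\emph{Case 2: $\lambda$ is finite-to-one on $A$, and $|A\cap B^a|$ is unbounded.} Fix $y\in A$ with $x\ll y$. Choose $a$ such that $A\cap B^a$ has at least $2^{2^x}$ elements, all of them $\gg y$. Add these elements one at a time. Each addition raises $\mu$ by at most $1$, so $\mu(z)$ takes each of the values $a,\dots,a+2^x$ as $z$ runs over the partial sums. The sums $y+z$ put the corresponding numbers $\lambda(y)+\mu(z)$ into $L$.

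\emph{Case 3: $\lambda$ is finite-to-one on $A$, and $|A\cap B^a|\leq k$ for all $a$.} Stop the listing in Lemma \ref{lem:f} as soon as at most $k$ elements are unlisted. This gives total positive functions $f_1,\dots,f_k\leq_T\emptyset''$ with $A\cap B^a\subseteq\{f_1(a),\dots,f_k(a)\}$ for all $a$. For some $j$, infinitely many $y\in A$ satisfy $f_j(\mu(y))=y$. They include an infinite set with apartness, contrary to Lemma \ref{lem:key}.
\end{proof}

\subsection*{Sums of at most three numbers}

For completeness we recover the other result of \cite{liao}. The counting argument is essentially the one used there, and \eqref{eq:flip} replaces the lemma on trees.

\begin{theorem}[Liao \cite{liao}]
Some recursive $8$-coloring is not constant on $FS^{\leq3}(A)$ for any infinite $\Delta^0_3$ set $A$.
\end{theorem}

\begin{proof}
Fix $b$ and $s$. For $i=0,\dots,s$ in turn, let $i$ \emph{claim} the first of the numbers $F_i(0,b,s),\dots,F_i(i,b,s)$ whose block $B^a$ contains no number claimed so far, if there is one. Define $P$ by recursion on $a$. If some $x\in B^a$ is claimed at $(b,s)$, arrange $D(x,b,s)=\frac12$. Otherwise put $P(a,b,s)=0$. We use the coloring $(c_0,c)$.

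Let $A$ be an infinite $\Delta^0_3$ set. By Lemma \ref{lem:apart} we may assume that it has weak apartness. Let $i$ be an index of its increasing enumeration $f$. Choose $y$ and then $z$ in $A$, with $f(i)\ll y\ll z$, so large that $\mu(z)\geq i$ and $F_i(j,\lambda(y),\mu(z))=f(j)$ for all $j\leq i$. These $i+1$ numbers lie in different blocks, and at most $i$ numbers are claimed before the turn of $i$. So at $(\lambda(y),\mu(z))$ the index $i$ claims some $x\in A$ with $x\ll y$. By \eqref{eq:flip}, $c(x+y+z)\neq c(y+z)$.
\end{proof}

\section{Open questions}

Two questions from \cite{liao} are not settled by this method. Lemma \ref{lem:key} relies on a double limit, which reaches only functions recursive in $\emptyset''$.

\smallskip
\noindent\textbf{Question 1.} Does every recursive coloring have a $\Delta^0_4$ solution?
\smallskip

The same lemma uses sums of up to $2^{i+1}+2$ terms, a bound that depends on the set being defeated.

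\smallskip
\noindent\textbf{Question 2.} Is every recursive coloring constant on $FS^{\leq3}(A)$ for some infinite $\Pi^0_3$ set $A$?

\end{document}
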